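\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\SA}{{\mathcal A}}
\newcommand{\SE}{{\mathcal E}}
\newcommand{\SM}{{\mathcal M}}
\newcommand{\SO}{{\mathcal O}}
\newcommand{\SP}{{\mathcal P}}
\newcommand{\ST}{{\mathcal T}}
\newcommand{\SU}{{\mathcal U}}
\newcommand{\SV}{{\mathcal V}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\too}{\longrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gad}{G_{\mathrm{ad}}}

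\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hecke transformation and holonomy of Picard bundles]{Hecke
transformation for principal bundles and holonomy of Picard bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Hecke curves on a moduli space of principal bundles over a compact
Riemann surface, we prove that the Picard bundle of any irreducible
representation, twisted by any stable bundle of large enough slope, is
stable. We then show that the joint holonomy group of these Picard bundles
and of the Poincar\'e bundles is as large as possible. Hence every
irreducible tensor construction in them is stable.
\end{abstract}

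\maketitle

\section{Introduction}

A Hecke transformation alters a bundle over a compact Riemann surface $X$
at one point and keeps it unchanged elsewhere. Letting the alteration vary,
one obtains rational curves in the moduli space \cite{NR}, on which
subsheaves of a given bundle can be tested. This is how stability was
proved for the Picard bundle on a moduli space of vector bundles
\cite{BBGN}, \cite{BBN1}. Biswas and G\'omez carried the method over to
symplectic and orthogonal bundles \cite{BG1}, \cite{BG2}.

These Picard bundles belong to a much larger family. Let $G$ be a connected
reductive group whose adjoint group $\Gad$ is simple. An irreducible
representation $V$ of $G$ and a stable vector bundle $W$ on $X$ define a
\emph{Picard bundle} $\SP(V,W)$, whose fiber over a principal $G$--bundle
$E$ is $H^0(X,E(V)\otimes W)$. The papers just quoted concern the standard
representation of a classical group and a line bundle $W$. For vector
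bundles, twists of higher rank are studied in \cite{BBN2}. Wang and Wen
\cite{WW} recently proved stability for $W=K_X$ and representations of
$\Gad$ whose level is less than the genus $g$ of $X$. The universal bundle,
whose stability is proved in \cite{BGH}, provides further natural bundles
on the moduli space: its restrictions $\EE_x$ to the points $x\in X$. We
call these the \emph{Poincar\'e bundles}.

Knowing that a bundle is stable leaves open whether its symmetric square,
or its tensor product with another stable bundle, is stable. All questions
of this kind are answered by the holonomy group of Balaji and Koll\'ar
\cite{BK}. Our purpose is to compute this group for the Picard and
Poincar\'e bundles, on every Riemann surface of genus $g\geq 3$.

Let $m$ be the level of $V$, that is, the value of its highest weight on
the coroot of the highest root. We first prove that $\SP(V,W)$ is stable
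whenever
$$
\mu(E(V)\otimes W)\,\geq\, g-1+m(g+2)\, ,
$$
whatever the rank of $W$ (Theorem \ref{thm:stable}). We then take $p$
distinct points of $X$ and $q$ different Picard bundles in this range, of
ranks $N_1,\cdots,N_q$, and prove that the joint holonomy group of the
corresponding Poincar\'e and projectivized Picard bundles is
$$
\Gad^{\,p}\times \PGL(N_1,\CC)\times\cdots\times\PGL(N_q,\CC)
$$
(Theorem \ref{thm:main}). In particular, all Schur powers of Picard bundles
are stable, and so are tensor products of Schur powers of different Picard
bundles (Corollary \ref{cor:tensor}). The sheaves of Wang and Wen may be
included in these statements when $2m\leq g-1$.

The last paragraphs of the article compare the proofs with those of
\cite{BG2} and \cite{WW}, and say what remains open.

\section{Preliminaries}

Let $X$ be a compact connected Riemann surface of genus $g\geq 3$. Let $G$
be a connected complex reductive group such that the Lie algebra $\fg$ of
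$G'=[G,G]$ is simple. Fix a topological type of $G$--bundles and a
compatible $G/G'$--bundle $Q$. Denote by $\SM$ the stack of $G$--bundles
$E$ of this type with an isomorphism $E/G'\cong Q$, and by $M$ the moduli
space of semistable ones. Let $\SM^0\subset\SM$ and $M^0\subset M$ be the
loci of stable bundles whose associated $\Gad$--bundle has no nontrivial
automorphism. An open subset is called \emph{big} if its complement has
codimension at least two.

We use the following standard facts, which are collected in
\cite[Proposition 2.1]{WW} and its proof. The stack $\SM$ is smooth and
irreducible, and $M$ is a normal projective variety. The open subsets
$\SM^0$ and $M^0$ are big, $M^0$ is smooth, and $\SM^0\too M^0$ is a gerbe
banded by the finite center of $G'$. Finally, $\Pic(\SM^0)\otimes\QQ=\QQ$.

Thus a vector bundle on a big open subset $\SU\subset\SM^0$ has a degree,
unique up to a positive factor once ample classes of $M$ are declared
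positive. The bundle is \emph{stable} if every nonzero proper subbundle,
defined on a big open subset, has smaller slope. For the bundles considered
below, the projectivization descends to a big open subset of $M^0$, and
this condition means that it is a stable rational principal bundle, as in
\cite{BG2}. Since the Picard group has rank one, slopes may be compared
after pulling back by any one morphism $\PP^1\too\SU$ whose image in $M$ is
not a point.

Let $(e,h,e^-)$ be an $\fsl_2$--triple in $\fg$ for the highest root.
Throughout, $V$ is an irreducible $G$--module of dimension at least two.
Its \emph{level} $m\geq 1$ is the largest integer such that $e^m\neq 0$ on
$V$. Let $W$ be a stable vector bundle on $X$. For $E\in\SM$ we write
$$
\SE=E(V)\otimes W\, ,\qquad n=\rk\SE\, ,\qquad \chi=\mu(\SE)-g+1\, ,
\qquad H=H^0(X,\SE)\, .
$$
The rational number $\chi$ does not depend on $E$. If $E$ is semistable,
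then so is $\SE$ \cite[Theorem 3.18]{RR}. For a subspace $A\subset H$ and
an effective divisor $D$, put $A(-D)=A\cap H^0(X,\SE(-D))$.

Let $\EE$ be the universal bundle on $X\times\SM$. The Picard bundle
$\SP=\SP(V,W)$ is the direct image of $\EE(V)\otimes W$, taken over the
open subset of $\SM$ where $H^1(X,\SE)=0$. Its rank is $n\chi$. The
restriction of $\EE$ to $\{x\}\times\SM$ is denoted by $\EE_x$.

\begin{definition}\label{def:adm}
The pair $(V,W)$ is admissible if one of the following holds:
\begin{itemize}
\item[(a)] $\chi\geq m(g+2)$;
\item[(b)] the center of $G$ acts trivially on $V$, the bundle $W$ is
either $K_X$ or a line bundle of degree at least $2g$, and $\chi\geq 2m$.
\end{itemize}
For a character $\kappa$ of $G$, with associated line bundle $Q(\kappa)$,
the pairs $(V,W)$ and $(V\otimes\kappa,\,W\otimes Q(\kappa)^{-1})$ are
called equivalent.
\end{definition}

Equivalent pairs have the same Picard bundle.

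\begin{lemma}\label{lem:van}
Let $(V,W)$ be admissible and $E$ general. Then $H^1(X,\SE(-2mx))=0$ for
all but finitely many $x\in X$. In case \textup{(b)}, we also have
$H(-\chi x)=0$ for all but finitely many $x$.
\end{lemma}

\begin{proof}
In case (a), the bundle $\SE(-2mx)$ is semistable of slope greater than
$2g-2$.

In case (b), the bundle $\SE(-\chi x)$ has Euler characteristic zero, and
it suffices to find one pair $(E,x)$ for which it has no cohomology. By
\cite[Theorem 1.3]{WW}, the bundle $E(V^\vee)((g-1)x)$ has no cohomology
for general $(E,x)$, so Serre duality settles the case $W=K_X$. Let
$\deg W\geq 2g$. Every topological type of $\Gad$--bundles contains a
bundle with finite abelian monodromy \cite[Lemma 3.1]{WW}. For a
corresponding $E$, the bundle $\SE$ is a sum of line bundles with
$h^0=\chi$. Take $x$ outside the zeros of their Wronskians.
\end{proof}

The next statement is \cite[Lemma 5.4]{BG2}, with the case of equality
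added.

\begin{lemma}\label{lem:sect}
Let $\SV$ be a semistable bundle on $X$ with $\mu(\SV)>2g-1$, and let
$S\subset\SV$ be a nonzero subsheaf. Then
$h^0(S)\leq(\mu(\SV)-g+1)\rk S$. Equality implies $\mu(S)=\mu(\SV)$.
\end{lemma}

\begin{proof}
Let $S'$ be a Harder--Narasimhan factor of $S$, of slope
$\nu\leq\mu(\SV)$. If $\nu>2g-2$, then $h^0(S')/\rk S'=\nu-g+1$. If
$\nu\leq 2g-2$, then Clifford's theorem \cite[Theorem 2.1]{BGN} gives
$h^0(S')/\rk S'\leq g<\mu(\SV)-g+1$. Now sum over the factors.
\end{proof}

Let $A\subset H$ be a subspace, and let $z$ be a local parameter at $x$.
For $b\geq 0$, denote by $A_b\subset\SE_x$ the space of coefficients of
$z^b$ of the sections in $A(-bx)$. So $A_b\cong A(-bx)/A(-(b+1)x)$.

\begin{lemma}\label{lem:mono}
Let $S\subset\SE$ be the saturation of the subsheaf generated by $A$. For
all but finitely many $x$, we have
$S_x=A_0\supset A_1\supset A_2\supset\cdots$.
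\end{lemma}

\begin{proof}
Outside a finite subset of $X$ we have $S_x=A_0$, and the spaces $A(-bx)$
form subbundles of the trivial bundle with fiber $A$. There, any element of
$A(-(b+1)x)$ is the member $s_0$ of a holomorphic family
$s_y(z)=(z-y)^{b+1}v(y,z)$ of elements of $A$. The derivative of $s_y$ at
$y=0$ lies in $A(-bx)$, and its coefficient of $z^b$ is $-(b+1)v(0,0)$.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $L\subset V$ be a nonzero proper subspace.
\begin{enumerate}
\item An endomorphism of $V$ which preserves $\gamma L$ for every
$\gamma\in G'$ is a scalar.
\item For a subspace $A\subset V\otimes\CC^\rho$ and general $\gamma\in G'$,
$$
\dim\big(A\cap(\gamma L\otimes\CC^\rho)\big)\,\leq\,
\frac{\dim L}{\dim V}\,\dim A\, .
$$
Equality implies that $A=V\otimes B$ for a subspace $B\subset\CC^\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The endomorphisms in (1) form an algebra $R$ normalized by $G'$. If $J$ is
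its radical, then $JV$ is a proper submodule of $V$, so $J=0$. The
connected group $G'$ fixes the central idempotents of $R$, hence $R$ is
simple. Therefore $V=V_1\otimes V_2$ with $R=\End(V_1)$. Since $\fg$
normalizes $R$, this is a tensor product of irreducible $\fg$--modules,
and the highest weight of $V$ is the sum of their highest weights. If both
were nontrivial, then Weyl's formula would give
$\dim V<\dim V_1\cdot\dim V_2$. Indeed, for each positive root the three
factors in that formula have the form $1+a+b$, $1+a$ and $1+b$, with
$a,b\geq 0$, and $a,b>0$ for the highest root. As $R\neq\End(V)$, we
conclude that $R=\CC$.

For (2), let $\delta(A)$ be the left side minus the right side. The
function $\delta$ is $G'$--invariant, and
$$
\delta(A+A')+\delta(A\cap A')\,\geq\,\delta(A)+\delta(A')\, .
$$
So the set $\mathcal L$ of subspaces at which $\delta$ is maximal is closed
under sums, intersections and $G'$. Its largest member is $G'$--invariant,
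hence of the form $V\otimes B$, where $\delta$ vanishes. This proves the
inequality.

The sum of the minimal nonzero members of $\mathcal L$ is $G'$--invariant.
It meets $V\otimes B$ nontrivially for every line $B$, because
$V\otimes B\in\mathcal L$. So this sum is $V\otimes\CC^\rho$. Given
$A\in\mathcal L$, we can therefore build a complement $A'\in\mathcal L$ by
adding minimal members one at a time. Since $\delta(A)=\delta(A')=0$, the
space $\gamma L\otimes\CC^\rho$ is the sum of its intersections with $A$
and $A'$, for general $\gamma$. Hence the projection onto $A$ along $A'$
preserves $\gamma L\otimes\CC^\rho$ for general, and then for all,
$\gamma$. By (1), this projection lies in $1\otimes\End(\CC^\rho)$, so its
image has the required form.
\end{proof}

\section{Hecke transformation for principal bundles}

Fix $x\in X$, a local parameter $z$ at $x$, and trivializations of $Q$ and
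$W$ on the formal disc at $x$. A \emph{frame} of $E\in\SM$ at $x$ is a
trivialization $\tau$ of $E$ on this disc which induces the given one of
$Q$. The frames form a torsor under $G'[[z]]$. A frame identifies the
formal sections of $\SE$ with
$$
\Lambda=U[[z]]\, ,\qquad\text{where }\ U=V\otimes\CC^{\rk W}\, .
$$
Given $\gamma\in G'((z))$, we can reglue $E|_{X\setminus\{x\}}$ to the
trivial bundle on the disc by means of $\gamma$ \cite{BL}. For the
resulting Hecke transform $E_\gamma$, the lattice $\Lambda$ is replaced by
$\gamma\Lambda$.

Let $\phi_0:\SL_2\too G'$ be the homomorphism given by $(e,h,e^-)$, and
define
$$
\phi:\SL(2,\CC)\too G'((z))\, ,\qquad
\phi\begin{pmatrix}a&b\\ c&d\end{pmatrix}
=\phi_0\begin{pmatrix}a&b/z\\ cz&d\end{pmatrix}\, .
$$
The lower triangular subgroup $B^-$ is mapped into $G'[[z]]$. So the
bundles $E_{\phi(t)}$ define a morphism
$$
f=f_{x,\tau}\,:\,\PP^1=\SL(2,\CC)/B^-\too\SM
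$$
which takes the base point $0\in\PP^1$ to $E$. This is the \emph{Hecke
curve} of $(E,x,\tau)$. For $W=K_X$, the splitting type below is also
computed in \cite{WW}.

Put
\begin{equation}\label{eq:c}
c_i\,=\,\sum_{j>i}\rk(e^j:U\to U)\, ,\qquad\text{so that }\
c_0>c_1>\cdots>c_{m-1}>c_m=0\, .
\end{equation}

\begin{proposition}\label{prop:split}
Assume that $H^1(X,\SE(-mx))=0$. Then $\SP$ is defined along the whole
Hecke curve, and $f^*\SP$ is a sum of line bundles $\SO(-i)$ with
$0\leq i\leq m$. The fiber at $0$ of the sum of the summands of degree at
least $-i$ is
\begin{equation}\label{eq:F}
F^i\,=\,\Big\{\,s=\sum_{b\geq 0}\sigma_bz^b\in H\ :\
e^{b+i+1}\sigma_b=0\ \text{ for all } b\,\Big\}\, .
\end{equation}
Its codimension in $H$ is $c_i$. In particular,
$\deg f^*\SP=-\sum_i c_i$ and $\dim H/F^0\leq mn/2$.
\end{proposition}

\begin{proof}
Decompose $U$ into irreducible $\fsl_2$--modules. One of dimension
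$l+1\leq m+1$ has a basis $v_0,\cdots,v_l$ in which $e$ lowers the index
and $e^-$ raises it. For each $i\in\ZZ$, the vectors $z^{a-i}v_a$,
$0\leq a\leq l$, span an irreducible module for $\phi(\SL(2,\CC))$. We
identify it with the binary forms of degree $l$, in such a way that
$z^{a-i}v_a$ is a multiple of $\xi^{l-a}\eta^a$.

This module lies in $\Lambda$ if $i\leq 0$, and meets $\Lambda$ trivially
if $i>l$. For $1\leq i\leq l$, it meets $\Lambda$ in the forms divisible by
$\eta^i$. The translates of this last subspace under $\SL(2,\CC)$ make up
the bundle $\SO(-i)^{\oplus(l+1-i)}$ on $\PP^1$.

Let $\Lambda^-\subset\Lambda$ be the lattice generated by all the vectors
$z^av_a$, and let $\SE^-\subset\SE$ be the corresponding subsheaf. Then
$\SE^-$ is contained in every $E_{\phi(t)}(V)\otimes W$, and it contains
$\SE(-mx)$. So all these bundles have vanishing $H^1$, and we get an exact
sequence
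$$
0\too H^0(X,\SE^-)\otimes\SO\too f^*\SP\too
\bigoplus\,\bigoplus_{i=1}^{l}\SO(-i)^{\oplus(l+1-i)}\too 0\, ,
$$
where the first sum runs over the irreducible summands of $U$. The fiber of
the quotient at $0$ is $\Lambda/\Lambda^-$, and its basis vector $z^bv_a$,
$b<a$, lies in a summand of degree $b-a$. Since $a-b\leq i$ if and only if
$e^{b+i+1}v_a=0$, we obtain \eqref{eq:F} and the codimension of $F^i$. A
summand of $U$ of dimension $l+1$ contributes $l(l+1)/2$ to $c_0$, so
$c_0\leq mn/2$.
\end{proof}

\begin{proposition}\label{prop:poin}
If $y\neq x$, then $f^*\EE_y$ is trivial. On the other hand,
$$
f^*\EE_x(V)\,=\,\bigoplus_w V_w\otimes\SO(w)\, ,
$$
where $V_w$ is the eigenspace of $h$ with eigenvalue $w$, and the fiber at
$0$ is identified with $V$ by the frame.
\end{proposition}

\begin{proof}
The family is constant away from $x$. The bundle $f^*\EE_x(V)$ is the
homogeneous bundle given by the action of $B^-$ on $V[[z]]/zV[[z]]$. The
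unipotent radical of $B^-$ acts trivially there, and the torus acts through
$h$.
\end{proof}

\section{Hecke cycles}

Fix a countably infinite subset $\Sigma\subset X$. A point is called
\emph{very general} if it lies outside a suitable countable union of proper
closed subsets. All our conditions on a frame depend only on a finite jet
of it, and words such as ``general'' and ``dense'' refer to the Zariski
topology on the irreducible variety of these jets.

\begin{proposition}\label{prop:gen}
Let $\SU\subset\SM^0$ be a big open subset, and let $E\in\SU$ be very
general. For every $x\in\Sigma$ and a general frame $\tau$ at $x$, the
Hecke curve $f_{x,\tau}$ lies in $\SU$. Its image in $M$ is not a point.
\end{proposition}

\begin{proof}
It suffices to treat one point $x$. Let $G'_r\subset G'[[z]]$ be the kernel
of reduction modulo $z^r$. Take $r$ so large that
$\gamma^{-1}G'_r\gamma\subset G'[[z]]$ for all $\gamma$ in the image of
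$\phi$. Let $\ST$ be the smooth irreducible stack of bundles in $\SM$ with
a frame modulo $z^r$. The Hecke curves define a morphism
$\ST\times\PP^1\too\SM$. Its restriction to $\ST\times\{t\}$ is a fiber
bundle with fiber $G'[[z]]/\gamma^{-1}G'_r\gamma$, where $\gamma=\phi(t)$.
So the inverse image of $\SM\setminus\SU$ has codimension at least two, and
it projects to a proper closed subset of $\ST$. This gives the first
assertion.

The bundle $\EE_x(\fg)$ descends to $M^0$, and it is nontrivial on the
curve by Proposition \ref{prop:poin}. This gives the second.
\end{proof}

If $(V,W)$ is admissible, then $\SP$ is defined on a big open subset.
Indeed, by Lemma \ref{lem:van} and Proposition \ref{prop:split}, a general
Hecke curve avoids the locus where $H^1(X,\SE)\neq 0$, whereas every
divisor of $\SM^0$ has positive degree on it.

\begin{lemma}\label{lem:deg}
Let $\SV$ be a sum of line bundles of degree at most $a$ on $\PP^1$, and
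let $F^i$ be the fiber at $0$ of the sum $\SV^i$ of the summands of degree
at least $a-i$. If $\SA\subset\SV$ is a subbundle with fiber $A$ at $0$,
then
$$
\deg\SA\,\leq\, a\dim A-\sum_{i\geq 0}\dim\frac{A}{A\cap F^i}\, .
$$
Equality holds for $\SA=\SV$.
\end{lemma}

\begin{proof}
The sheaf $(\SA\cap\SV^i)/(\SA\cap\SV^{i-1})$ embeds in a sum of copies of
$\SO(a-i)$. Hence
$\deg\SA\leq a\rk\SA-\sum_i(\rk\SA-\rk(\SA\cap\SV^i))$, with equality for
$\SA=\SV$. By semicontinuity, $\rk(\SA\cap\SV^i)\leq\dim(A\cap F^i)$.
\end{proof}

We now show that the filtrations \eqref{eq:F} determine the pair $(V,W)$.
A set of Hecke curves through $E$ will be called \emph{dense} if, for
infinitely many $x$, it contains $f_{x,\tau}$ for a dense set of frames
$\tau$.

\begin{proposition}\label{prop:rec}
Let $(V_1,W_1)$ and $(V_2,W_2)$ be admissible pairs with the same level
$m$, and let $E$ be general. Let $\varphi:H_1\too H_2$ be a linear map such
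that $\varphi(F_1^{m-1})\subset F_2^{m-1}$ for a dense set of Hecke curves
through $E$.
\begin{enumerate}
\item If the two pairs coincide, then $\varphi$ is a scalar.
\item If $\varphi$ is bijective and the inclusions are equalities, then the
two pairs are equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L_i\subset V_i$ be the kernel of $e^m$. By \eqref{eq:F}, the space
$F_i^{m-1}$ consists of the sections whose value at $x$, read in the frame
$\tau$, lies in $L_i\otimes W_{i,x}$. The hypothesis is a closed condition
on $\tau$, so for infinitely many $x$ it holds for all frames. The
translates of $L_2$ have zero intersection. Hence
$\varphi(H_1(-x))\subset H_2(-x)$ for infinitely many $x$.

By Lemma \ref{lem:van}, the bundle $\SE_1$ is generically generated by
$H_1$. It follows that $\varphi$ is induced by a rational homomorphism
$\psi:\SE_1\dashrightarrow\SE_2$, which is regular if $\SE_1$ is globally
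generated. An admissible pair either has $\mu(\SE)\geq 2g$, so that $\SE$
is globally generated, or falls under (b) with $W=K_X$. We call a pair of
the second kind canonical.

Let $R\subset\Hom(V_1,V_2)$ be the $G$--module of maps which take
$\gamma L_1$ into $\gamma L_2$ for all $\gamma\in G'$. Then $\psi$ is a
rational section of $E(R)\otimes W_1^\vee\otimes W_2$, since its values at
infinitely many points lie in this bundle.

In case (1), Lemma \ref{lem:pos} gives $R=\CC$, so $\psi$ is a rational
endomorphism of $W_1$. If it is regular, it is a scalar because $W_1$ is
stable. For a canonical pair, $\psi$ is a rational function which
multiplies the finite dimensional space $H_1$ into itself, so it is again
constant.

In case (2), the same discussion applies to $\varphi^{-1}$, so $\psi$ is
generically an isomorphism. Looking at the matrix entries of
$\psi^{-1}\psi$ at a suitable point, we find $\alpha\in R$ and a map
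$\beta:V_2\too V_1$, taking each $\gamma L_2$ into $\gamma L_1$, with
$\beta\alpha\neq 0$. By Lemma \ref{lem:pos}, all elements of $\beta R$ and
of $R\beta$ are scalars. So $\alpha$ is an isomorphism and $R=\CC\alpha$.
If $G$ acts on $R$ by the character $\kappa$, then
$V_2\cong V_1\otimes\kappa$. The two pairs have the same
$\chi=\dim H_i/\rk\SE_i$. Hence either both are canonical, and then
$\kappa$ is trivial, or neither is, and then $\psi$ gives an isomorphism
$W_1\cong Q(\kappa)\otimes W_2$.
\end{proof}

\section{Stability of Picard bundles}

\begin{proposition}\label{prop:poinstable}
For every $x\in X$, the vector bundle $\EE_x(V)$ is stable.
\end{proposition}

\begin{proof}
We may assume that $x\in\Sigma$. Let $\SA$ be a nonzero proper subbundle on
a big open subset $\SU$, and let $A$ be its fiber at a very general point
$E$. Choose a general Hecke curve at $x$ through $E$; it lies in $\SU$ by
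Proposition \ref{prop:gen}. By Proposition \ref{prop:poin}, the spaces
$F^i$ of Lemma \ref{lem:deg}, for $a=m$, form a general translate of a
fixed filtration of $V$, with $0\neq F^0\neq V$. Lemma \ref{lem:pos} gives
$$
\dim\frac{A}{A\cap F^i}\,\geq\,\frac{\dim A}{\dim V}\,\dim\frac{V}{F^i}\, ,
$$
with strict inequality for $i=0$. Lemma \ref{lem:deg} now shows that
$\mu(\SA)<\mu(\EE_x(V))$.
\end{proof}

\begin{theorem}\label{thm:stable}
If $(V,W)$ is admissible, then the Picard bundle $\SP(V,W)$ is stable.
\end{theorem}

\begin{proof}
Let $\SA\subset\SP$ be a subbundle of rank $k>0$ on a big open subset
$\SU$, and assume that $\mu(\SA)\geq\mu(\SP)$. We have to show that
$k=n\chi$.

Let $A\subset H$ be the fiber of $\SA$ at a very general point $E$. Take
any $x\in\Sigma$ outside the finite sets of Lemma \ref{lem:van} and Lemma
\ref{lem:mono}, and put $s_b=\dim A_b$. Thus $s_0\geq s_1\geq\cdots$. Let
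$f$ be the Hecke curve of a general frame at $x$, which lies in $\SU$.

By \eqref{eq:F}, the quotient $A/(A\cap F^i)$ is the image of $A$ under
$s\longmapsto(e^{b+i+1}\sigma_b)_{b\geq 0}$. Filtering $A$ by the order of
vanishing at $x$, we see that this image has dimension at least
$\sum_b\dim e^{b+i+1}A_b$. Since the frame is general, Lemma \ref{lem:pos},
applied to the kernels of the powers of $e$, gives
\begin{equation}\label{eq:rank}
\dim e^jA_b\,\geq\,\frac{s_b}{n}\,\rk(e^j:U\to U)\, .
\end{equation}
Combining this with Lemma \ref{lem:deg} and \eqref{eq:c}, we get
\begin{equation}\label{eq:one}
-\deg f^*\SA\,\geq\,\frac1n\sum_{b=0}^{m-1}c_bs_b\, .
\end{equation}

Let $\bar s=(s_0+\cdots+s_{m-1})/m$. The sequence $s_b$ is decreasing and
$c_0,\cdots,c_{m-1}$ is strictly decreasing. By Chebyshev's sum inequality,
\begin{equation}\label{eq:two}
\sum_{b=0}^{m-1}c_bs_b\,\geq\,\bar s\sum_{b=0}^{m-1}c_b
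\,=\,-\bar s\,\deg f^*\SP\, ,
\end{equation}
and equality implies $s_0=\bar s$.

We claim that
\begin{equation}\label{eq:three}
k\,\leq\,\chi\,\bar s\, .
\end{equation}
In case (a) of Definition \ref{def:adm}, let $u$ be the integer with
$g<\chi-u\leq g+1$. In case (b), let $u=\chi$. In both cases,
\begin{equation}\label{eq:u}
\chi\,\geq\, m(\chi-u+1)\, ,
\end{equation}
and in particular $u\geq m$. Let $S\subset\SE$ be the subbundle of Lemma
\ref{lem:mono}, whose rank is $s_0$. We have
$\dim A(-ux)\leq(\chi-u)s_0$. This follows in case (a) from Lemma
\ref{lem:sect} applied to $S(-ux)\subset\SE(-ux)$, and in case (b) from
Lemma \ref{lem:van}. Therefore,
$$
k\,\leq\,\sum_{b=0}^{u-1}s_b+(\chi-u)s_0\,\leq\,
\chi\, s_{m-1}+(\chi-u+1)\sum_{b=0}^{m-1}(s_b-s_{m-1})\, .
$$
The last sum equals $m(\bar s-s_{m-1})$, so \eqref{eq:u} proves the claim.

Since $\rk\SP=n\chi$, the inequalities \eqref{eq:one}, \eqref{eq:two} and
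\eqref{eq:three} give $\mu(f^*\SA)\leq\mu(f^*\SP)$. By our assumption, they
are all equalities, and so is \eqref{eq:rank} for $j=1$, $b=0$. It follows
that $k=\chi s_0$. It also follows, by Lemma \ref{lem:pos}, that
$S_x=E(V)_x\otimes B$ for a subspace $B\subset W_x$. As this holds for
infinitely many $x$, we have $S=E(V)\otimes W'$ for a nonzero subbundle
$W'\subset W$.

In case (b), necessarily $W'=W$. In case (a), we have
$h^0(S)\geq k=\chi\rk S$. So $\mu(S)=\mu(\SE)$ by Lemma \ref{lem:sect},
and $W'=W$ because $W$ is stable. Thus $s_0=n$ and $k=n\chi$.
\end{proof}

\section{Holonomy of Picard bundles}

We recall the definition of holonomy. Let $\Gamma$ be a semisimple group,
and let $P$ be a stable principal $\Gamma$--bundle on a big open subset of
$M^0$. The extension of structure group of $P$ by any homomorphism to a
reductive group is polystable (\cite[Theorem 3.18]{RR}; see \cite{BK} for
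normal projective varieties). Hence the direct summands of the vector
bundles $P(Y)$, where $Y$ runs over the $\Gamma$--modules, form a
semisimple Tannakian category. Its group is the \emph{holonomy group}
$\Hol(P)\subset\Gamma$ \cite{BK}. It is reductive, possibly disconnected,
the bundle $P$ has a reduction of structure group to it, and
\begin{equation}\label{eq:hol}
H^0(P(Y))\,=\,Y^{\Hol(P)}\, .
\end{equation}

Let $x_1,\cdots,x_p$ be distinct points of $X$, and let $(V_i,W_i)$,
$1\leq i\leq q$, be admissible pairs. Write $\SP_i=\SP(V_i,W_i)$ and
$N_i=\rk\SP_i$. The $\Gad$--bundles associated to the $\EE_{x_j}$ and the
projectivizations of the $\SP_i$ descend to a big open subset of $M^0$.
Their fiber product is a principal bundle $P$ with structure group
$$
\Gamma\,=\,\Gad^{\,p}\times\prod_{i=1}^q\PGL(N_i,\CC)\, .
$$
The following is our main result.

\begin{theorem}\label{thm:main}
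Assume that no two of the admissible pairs $(V_i,W_i)$ are equivalent. Then
$P$ is stable, and it has no reduction of structure group to a proper
reductive subgroup of $\Gamma$ over any big open subset. In particular,
$\Hol(P)=\Gamma$.
\end{theorem}

\begin{proof}
Each factor of $P$ is stable, by Proposition \ref{prop:poinstable} for
$V=\fg$ and by Theorem \ref{thm:stable}. A maximal parabolic subgroup of
$\Gamma$ comes from one factor, so $P$ is stable.

Consider a reduction of $P$ to a reductive subgroup
$\Gamma'\subset\Gamma$ over a big open subset of $M^0$, with inverse image
$\SU\subset\SM^0$. We may assume that $\Sigma$ contains the points $x_j$.
Fix a very general $E\in\SU$. All Hecke curves below pass through $E$ and
lie in $\SU$ (Proposition \ref{prop:gen}). We first prove that $\Gamma'$
surjects onto every factor of $\Gamma$.

The Lie algebra of the image of $\Gamma'$ in the $j$-th copy of $\Gad$
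defines a direct summand of the stable bundle $\EE_{x_j}(\fg)$. So this
image is either finite or all of $\Gad$. It is not finite, because
$\EE_{x_j}(\fg)$ is nontrivial on a Hecke curve at $x_j$.

Now take one of the Picard bundles, and omit its index. The image of
$\Gamma'$ in the corresponding factor determines a reductive subgroup of
$\PGL(H)$. Let $K\subset\GL(H)$ be the identity component of its inverse
image. On a Hecke curve $f$, the structure group of $f^*\SP$ reduces to
$K$, as $\PP^1$ is simply connected. By Grothendieck's theorem \cite{Gr},
a $K$--bundle on $\PP^1$ is induced from $\SO(1)$ by a cocharacter of $K$.
So, for the points $x$ allowed by Lemma \ref{lem:van}, there is a
cocharacter $\lambda_f$ of $K$, with weights on $H$ between $-m$ and $0$,
such that $F^i$ is the sum of its weight spaces of weight at least $-i$.
Only finitely many conjugacy classes of cocharacters of $K$ have weights in
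this interval. Hence there is a dense set $\mathcal D$ of Hecke curves for
which all the $\lambda_f$ are conjugate in $K$.

By Proposition \ref{prop:rec}(1), an endomorphism of $H$ which commutes
with all $\lambda_f$, $f\in\mathcal D$, is a scalar. So $H$ is an
irreducible $K$--module, and
$$
H\,=\,Y_1\otimes\cdots\otimes Y_t\, ,
$$
where $Y_1,\cdots,Y_t$ are nontrivial irreducible modules for the simple
factors $\fk_1,\cdots,\fk_t$ of the Lie algebra of $K$. The $\lambda_f$
have a nonzero component in every $\fk_a$, since otherwise they would all
commute with $\End(Y_a)$. Consequently, the top weight space of
$\lambda_f$ has the form
$$
F^0=Z_1\otimes\cdots\otimes Z_t\, ,\qquad Z_a\subsetneq Y_a\, .
$$

By Lemma \ref{lem:van} and semicontinuity, there are curves
$f,f'\in\mathcal D$, at distinct points $x,x'$, such that
$H^1(X,\SE(-mx-mx'))=0$. Then $H(-mx)+H(-mx')=H$. Since $F^0$ contains
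$H(-mx)$, the top weight spaces of $\lambda_f$ and $\lambda_{f'}$ satisfy
\begin{equation}\label{eq:span}
(Z_1\otimes\cdots\otimes Z_t)+(Z'_1\otimes\cdots\otimes Z'_t)\,=\,H\, .
\end{equation}
Suppose that $t\geq 2$. Choose nonzero linear forms $\ell_a$ on $Y_a$ with
$\ell_1(Z_1)=0$ and $\ell_2(Z'_2)=0$. Their tensor product vanishes on the
left side of \eqref{eq:span}, which is absurd. So $t=1$. By Proposition
\ref{prop:split} and the inequality $\chi\geq 2m$,
\begin{equation}\label{eq:quarter}
\dim H/F^0\,\leq\,\tfrac14\dim H\, .
\end{equation}
Lemma \ref{lem:lie} below now gives $\fk_1=\fsl(H)$. So $\Gamma'$ surjects
onto this factor as well.

The factors of $\Gamma$ are nonabelian simple groups. If
$\Gamma'\neq\Gamma$, then by Goursat's lemma the image of $\Gamma'$ in the
product of some two factors is the graph of an isomorphism. The two
corresponding principal bundles are then isomorphic, once their structure
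groups are identified. We show that this cannot happen.

A Poincar\'e bundle $\EE_{x_j}$ is trivial on all Hecke curves at points
other than $x_j$. By Propositions \ref{prop:split} and \ref{prop:poin}, no
other factor of $P$ has this property. So the two factors must be Picard
bundles, say $\SP_1$ and $\SP_2$. Then $\PP(\SP_1)$ is isomorphic to
$\PP(\SP_2)$ or to $\PP(\SP_2^\vee)$.

By \eqref{eq:quarter}, the summands of largest degree account for at least
three quarters of the rank of $f^*\SP_1$, and for at most one quarter of
the rank of $f^*\SP_2^\vee$. This excludes the second possibility. In the
first, $f^*\SP_1$ and $f^*\SP_2$ differ by a line bundle, which is trivial
because the largest degree is $0$ in both. Comparing the smallest degrees,
we see that $V_1$ and $V_2$ have the same level $m$. The isomorphism of the
fibers over $E$ lifts to a linear isomorphism $H_1\too H_2$, which takes
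$F_1^{m-1}$ onto $F_2^{m-1}$ for a dense set of Hecke curves. By
Proposition \ref{prop:rec}(2), the two pairs are equivalent, contrary to
the hypothesis. Therefore $\Gamma'=\Gamma$.
\end{proof}

\begin{lemma}\label{lem:lie}
Let $K\subset\SL(H)$ be a connected irreducible subgroup with simple Lie
algebra $\fk$. Let $\lambda\neq 0$ be a rational cocharacter of $K$, with
top weight space $F\subset H$. Assume that $\dim H/F\leq\frac14\dim H$, and
that $F+\gamma F=H$ for some $\gamma\in K$. Then $K=\SL(H)$.
\end{lemma}

\begin{proof}
Choose a maximal torus and a Borel subgroup $B$ for which $\lambda$ is
dominant, and let $w_0$ be the longest element of the Weyl group. The
condition $F+\gamma F=H$ is open, so it holds for some $\gamma\in Bw_0B$.
Since $B$ preserves $F$, we get
\begin{equation}\label{eq:w0}
F+w_0F\,=\,H\, .
\end{equation}

We first show that $\fk$ is of type $A$. Denote by $\operatorname{Av}$ the
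average over the weights $\nu$ of $H$, counted with multiplicity. Then
$\operatorname{Av}\nu=0$, and
$(\alpha,\beta)=\operatorname{Av}\big(\nu(\alpha)\nu(\beta)\big)$ is a Weyl
invariant scalar product on cocharacters. Let $d>0$ be the largest weight
of $\lambda$, and put
$$
a(\nu)=d-\nu(\lambda)\, ,\qquad a'(\nu)=d-\nu(w_0\lambda)\, .
$$
By \eqref{eq:w0} we have $aa'=0$. Averaging gives
$(\lambda,-w_0\lambda)=d^2$. The function $a$ has average $d$, and is
nonzero on at most a quarter of the weights. So the Cauchy--Schwarz
inequality gives
$d^2+(\lambda,\lambda)=\operatorname{Av}(a^2)\geq 4d^2$. Hence
\begin{equation}\label{eq:angle}
(\lambda,-w_0\lambda)\,\leq\,\tfrac13\,(\lambda,\lambda)\, .
\end{equation}
Outside type $A$, the fundamental coweights satisfy
$(\omega_i,-w_0\omega_j)\geq\frac12(\omega_i,\omega_j)$ for all $i,j$.
Indeed, $-w_0$ is the identity except in types $D_r$, with $r\geq 5$ odd,
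and $E_6$. There, the inverse Cartan matrices show that the smallest ratio
is $(r-2)/r$ and $1/2$ respectively. As $\lambda$ is dominant, this is
incompatible with \eqref{eq:angle}. So $\fk=\fsl(r,\CC)$ for some $r$.

Let $(e',h',e'')$ be an $\fsl_2$--triple for the highest root of $\fk$.
Then $e'F=0$ and $e''w_0F=0$, so $H=\ker e'+\ker e''$ by \eqref{eq:w0}.
Thus all irreducible $\fsl_2$--summands of $H$ have dimension at most two.
This means that the highest weight of $H$ is fundamental, so
$H=\bigwedge^k\CC^r$.

Write $\lambda=(\lambda_1\geq\cdots\geq\lambda_r)$, and index the standard
basis $v_I$ of $H$ by the subsets $I\subset\{1,\cdots,r\}$ with $k$
elements. Suppose that $2\leq k\leq r-2$. If $\lambda_1>\lambda_k$, then
$v_I\in F$ implies $1\in I$, and $v_I\in w_0F$ implies $r\in I$. A subset
containing neither $1$ nor $r$ contradicts \eqref{eq:w0}. If
$\lambda_1=\lambda_k$, then $\lambda_k>\lambda_r$. In that case $v_I\in F$
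implies $r\notin I$, and $v_I\in w_0F$ implies $1\notin I$. A subset
containing both $1$ and $r$ contradicts \eqref{eq:w0}. So $k$ is $1$ or
$r-1$, which proves the lemma.
\end{proof}

For a partition $\nu$, denote by $\mathbb S_\nu$ the corresponding Schur
functor.

\begin{corollary}\label{cor:tensor}
Keep the hypotheses of Theorem \ref{thm:main}. Let $U_1,\cdots,U_p$ be
irreducible $G$--modules, and let $\nu_i$ be a partition with at most $N_i$
parts, $1\leq i\leq q$. Then the vector bundle
$$
\EE_{x_1}(U_1)\otimes\cdots\otimes\EE_{x_p}(U_p)\otimes
\mathbb S_{\nu_1}\SP_1\otimes\cdots\otimes\mathbb S_{\nu_q}\SP_q
$$
is stable.
\end{corollary}

\begin{proof}
Its projectivization is associated to $P$ by an irreducible projective
representation $\Gamma\too\PGL(Y)$, so the bundle is polystable. By
\eqref{eq:hol} and Theorem \ref{thm:main}, its endomorphism algebra is
$\End(Y)^\Gamma=\CC$.
\end{proof}

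The Hecke cycles of Biswas and G\'omez \cite{BG2} are isotropic
Grassmannians. Keeping them inside the stable locus requires the genus to
be large compared with the rank. A Hecke curve, by contrast, avoids any
subset of codimension two for reasons of dimension, so $g\geq 3$ suffices
for all groups. When $m=1$, the proof of Theorem \ref{thm:stable} needs
only $\mu(\SE)>2g-1$, because Proposition \ref{prop:split} then applies and
\eqref{eq:three} is just Lemma \ref{lem:sect}. This is the bound on the
degree in \cite[Theorem 5.3]{BG2}.

Combining Hecke curves with orders of vanishing at a general point, and
with a general position statement in $V$, is the strategy of Wang and Wen
\cite{WW}, who build on Hwang's work \cite{Hw}. The case $W=K_X$ of Theorem
\ref{thm:stable} is contained in their theorem, which assumes only
$m\leq g-1$. In case (a), the estimate \eqref{eq:three} takes the place of
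their vanishing theorem, and this is what allows an arbitrary stable $W$.
The idea of constraining a reductive structure group by splitting types on
rational curves is due to Hwang and Mok \cite{HM}, for tangent bundles. The
additional input here is \eqref{eq:span}, which expresses that Hecke
transformations at two different points are independent.

We have not been able to remove the dependence of the bound in Definition
\ref{def:adm} on the level. If $m>\chi$, the hypothesis of Proposition
\ref{prop:split} cannot hold, and we do not know the splitting type of
$\SP$ on a Hecke curve. In particular, \cite[Question 1.4]{WW}, which asks
for stability at all levels when $W=K_X$, is not settled here.

\end{document}
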